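# Sparse Graph Games and Local Approximate Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphon mean field games supply policies that are fixed in advance and are close to a Nash equilibrium on a large dense random graph. On graphs of bounded degree nothing averages out, and comparable guarantees have required contraction or similar structure. We show that no such condition is needed. Let the edges of an arbitrary known bounded-degree graph fail independently, and let the agents draw their dynamics and rewards independently. Then there are agent-specific policies that inspect only a ball of bounded radius and, with probability exponentially close to one, form an approximate Nash equilibrium of the realized game. The radius does not depend on the number of agents, the geometry of the graph or the strength of the interaction. Such policies can be learned from a bounded number of sampled games. The result follows from a dimension-free form of Brouwer's theorem: a bounded Lipschitz map of $\mathbb R^n$ with a Gaussian parameter in $\mathbb R^n$ has an approximate fixed point that is Lipschitz in the parameter, with a constant independent of $n$.

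## 1 Introduction

Multi-agent learning scales when an agent can act well without knowing the whole system. For Nash equilibria this is far from automatic. A best response depends on the neighbors, whose best responses depend on their own neighbors, and a small change in the data can move an equilibrium everywhere.

**Mean field games.** Mean field games (Huang et al., 2006; Lasry & Lions, 2007) avoid the difficulty through the law of large numbers. In the same spirit, Kalai (2004) showed that in large semi-anonymous games with independent types, equilibria remain approximate equilibria after the types are revealed. Both arguments need each pairwise influence to vanish.

**Mean field systems on graphs.** Caines & Huang (2019) and, in discrete time, Cui & Koeppl (2022) carried the method to dense graphs. Each agent receives a graphon index and a policy depending on it, and these policies form an $(\varepsilon,p)$-Nash equilibrium of the finite game. Cui and Koeppl name sparse graphs as an open direction. Later extensions allow vanishing density but keep a diverging average degree (Fabian et al., 2023; 2024).

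For bounded degree, Lacker & Soret (2022) solve a linear-quadratic model. Neuman & Tuschmann (2026a) build approximate equilibria from local computations under a contraction condition, and they also treat potential games (2026b). Cirant & Redaelli (2026) show that distant players are unimportant under structural assumptions on the costs. Without such assumptions, the standard device is to cut the graph into bounded pieces, which is impossible on expanders. Non-amenability is known to obstruct efficient local coordination (Hutchcroft et al., 2026) and measurable approximate equilibria of Bayesian games (Simon & Tomkowicz, 2018).

**Our contribution.** We prove three results.

1. Approximate fixed points can be selected in a Lipschitz way, uniformly in the dimension (Theorems 1 and 2).
2. Every bounded-degree graph game with independent data has local approximate Nash equilibria (Theorem 3).
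3. These equilibria can be learned from a number of sampled games that is independent of the number of agents (Theorem 4).

To our knowledge, Theorem 3 is the first such result that restricts neither the payoffs nor the large-scale geometry. Unlike the results under contraction, it concerns one suitably selected approximate equilibrium and gives no exponential decay.

## 2 Sparse graph games

Let $H$ be a graph on $\mathcal V_N=\{1,\dots,N\}$ with maximum degree at most $\Delta\ge1$. We call it the *host graph*, and write $B_R(i)$ for its ball of radius $R$ around $i$. Each host edge $\{i,j\}$ is present, $\xi_{ij}=1$, with some probability $W_{ij}$. All other pairs have $\xi_{ij}=0$.

**Finite agent graph game.** Fix finite state and action spaces $\mathcal X,\mathcal U$ and a horizon $T$. The *type* of agent $i$ is a triple $\omega_i=(\mu_0^i,P^i,r^i)$ consisting of an initial law, a transition kernel and a reward function with values in $[0,1]$. The states evolve by
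$$X_0^i\sim\mu_0^i,\qquad X^i_{t+1}\sim P^i(\cdot\mid X_t^i,U_t^i,\mathbb G_t^i),\qquad \mathbb G_t^i=\frac1\Delta\sum_j\xi_{ij}\delta_{X_t^j},$$
with conditionally independent draws. We call $\mathsf I=(\xi,\omega)$ the *instance*.

**Assumption 1.** The edge indicators and the types are mutually independent. Their laws are otherwise arbitrary.

Let $\mathcal A$ be the set of deterministic Markov policies $(t,x)\mapsto u$, and let $K=|\mathcal A|$. A *mixed policy* $\pi^i\in\mathcal P(\mathcal A)$ is sampled privately at time zero. This includes randomized Markov policies, whose actions can be drawn in advance. For a fixed instance, the objective and the exploitability of agent $i$ are
$$J_i(\pi;\mathsf I)=\frac1T\,\mathbb E\sum_{t<T}r^i(X_t^i,U_t^i,\mathbb G_t^i),\qquad \mathrm{ex}_i(\pi;\mathsf I)=\max_{\alpha\in\mathcal A}J_i(\alpha,\pi^{-i};\mathsf I)-J_i(\pi;\mathsf I).$$
Both depend only on the policies, types and edges in $B_T(i)$.

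**Definition 1.** A tuple $\pi$ is an *$(\varepsilon,p)$-Nash equilibrium* of $\mathsf I$ if $\mathrm{ex}_i(\pi;\mathsf I)\le\varepsilon$ for at least $(1-p)N$ agents.

This is the notion used by Cui & Koeppl (2022), with mixed policies. A deviating agent knows the entire instance.

**Local policy ensembles.** The agents themselves will use much less information.

**Definition 2.** A *policy ensemble of radius $R$* is a family $\boldsymbol\pi=(\pi^i)_{i\in\mathcal V_N}$, where $\pi^i$ maps the types and edge indicators in $B_R(i)$ to a mixed policy. Its average exploitability on $\mathsf I$ is
$$\mathrm{Ex}(\boldsymbol\pi;\mathsf I)=\frac1N\sum_i\mathrm{ex}_i(\boldsymbol\pi(\mathsf I);\mathsf I).$$

The ensemble is chosen before the instance is drawn. It may depend on $H$ and on the laws, much as a graphon policy depends on the graphon and the agent's index.

## 3 Theoretical analysis

Throughout, $|\cdot|$ is the Euclidean norm and $Z$ is a standard Gaussian vector in $\mathbb R^n$. We begin with a statement that does not involve games.

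**Theorem 1.** *For all $L\ge1$ and $\varepsilon>0$ there is $\Lambda=\Lambda(L,\varepsilon)$ with the following property. Let $n\ge1$, and let $\Phi:\mathbb R^n\to\mathbb R^n$ be $L$-Lipschitz with $\sup_u|\Phi(u)-u|\le L\sqrt n$. Then there is a $\Lambda$-Lipschitz map $\Psi:\mathbb R^n\to\mathbb R^n$ such that*
$$\mathbb E\,|\Phi(\Psi(Z))-Z|\le\varepsilon\sqrt n .$$

By Brouwer's theorem, $\Phi$ is onto. It may, however, have exponentially many sheets and no continuous right inverse. Theorem 1 gives the following stable form of Brouwer's theorem.

**Theorem 2.** *For all $L\ge1$ and $\varepsilon>0$ there is $\Lambda=\Lambda(L,\varepsilon)$ with the following property. Let $n\ge1$, and let $F:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ be $L$-Lipschitz with $|F|\le L\sqrt n$. Then there is a $\Lambda$-Lipschitz map $x:\mathbb R^n\to\mathbb R^n$ such that*
$$\mathbb E\,|x(Z)-F(Z,x(Z))|\le\varepsilon\sqrt n .$$

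The content of both theorems is that $\Lambda$ does not depend on $n$. The closest classical results we know are those of Browder (1960), which gives a connected set of fixed points but no selection, and Jones (1988), which gives bi-Lipschitz pieces with dimension-dependent constants. For many random search problems, stable selections do not exist (Gamarnik, 2021).

Applying Theorem 2 to a projected gradient map yields our main result on games.

**Theorem 3.** *For all $\Delta,|\mathcal X|,|\mathcal U|,T$ and $\varepsilon,p\in(0,1]$ there are $R$ and $c>0$ with the following property. For every $N$, every host graph of maximum degree at most $\Delta$ and all laws satisfying Assumption 1, there is a policy ensemble $\boldsymbol\pi$ of radius $R$ with $\mathbb E\,\mathrm{Ex}(\boldsymbol\pi;\mathsf I)\le\varepsilon p/2$ and*
$$\mathbb P\big(\boldsymbol\pi(\mathsf I)\text{ is an }(\varepsilon,p)\text{-Nash equilibrium of }\mathsf I\big)\ge1-e^{-cN}.$$

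**Remark 1.** This does not follow from the existence of a Bayesian equilibrium with radius-$R$ information. There, an agent is optimal only on average over what its neighbors see and it does not. Theorem 3 gives optimality in the realized game, as in Kalai (2004), although pairwise influences are of order one.

**Remark 2.** One cannot take $p=0$. On a path, let a fair coin determine a dominant action for the first agent, and pay every other agent for copying its predecessor. If all agents are $\varepsilon$-optimal for small $\varepsilon$, then by induction the last agent's policy depends on the coin.

**Idea of the proof.** One would like to move $u$ so that $\Phi(u)$ performs a Brownian motion. This fails at the folds of $\Phi$, where the motion is reflected and acquires a drift. We therefore deform $\Phi$ in many small steps, each of which anticipates this drift. Any failure to move freely then reduces the volume of the deformed graph. The deformed map is still onto, so on some set the total loss of log-volume is $O(n)$. A fixed point argument produces one law of $u$ that lives on this set and is adapted to all steps at once. Finally, we show that the Langevin diffusions of such a law can be replaced by diffusions whose drift is Lipschitz uniformly in $n$.

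Several ingredients are borrowed. The deformation is modeled on minimizing movements for mean curvature flow (Almgren et al., 1993) and on the martingale representation of that flow (Soner & Touzi, 2003). The drift is regularized as in Lasry & Lions (1986). Its error is estimated in the manner of Kipnis & Varadhan (1986) and Lyons & Zheng (1988). Intermediate results are stated in Appendix A.1, and all proofs are in Appendix A.2.

## 4 Learning local equilibria

Suppose that the host graph is known but the laws are not. A learner observes independent instances $\mathsf I_1,\dots,\mathsf I_k$ and minimizes $\frac1k\sum_l\mathrm{Ex}(\boldsymbol\pi;\mathsf I_l)$ over a class of ensembles.

**Theorem 4.** *For all $\Delta,|\mathcal X|,|\mathcal U|,T$ and $\varepsilon>0$ there are $R$ and $k$ with the following property. For every host graph of maximum degree at most $\Delta$ there is a finite class of ensembles of radius $R$ such that, for all laws satisfying Assumption 1, with probability at least $1-e^{-N}$ every empirical minimizer $\hat{\boldsymbol\pi}$ satisfies $\mathbb E_{\mathsf I}\,\mathrm{Ex}(\hat{\boldsymbol\pi};\mathsf I)\le\varepsilon$.*

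The class consists of lookup tables of bounded size. Up to numbering the vertices of each ball, the agents therefore fall into a bounded number of classes. This parallels the equivalence classes of Cui & Koeppl (2022).

The guarantee is statistical only. Assumption 1 allows deterministic instances, for which finding an $(\varepsilon,p)$-Nash equilibrium is PPAD-hard at small constant accuracy (Babichenko et al., 2016; OpenAI, 2026). However, the hard computation is done once. For each new instance, every agent then needs only a bounded amount of local work.

## 5 Conclusion

On bounded-degree graphs with independent data, policies that are fixed in advance and use bounded-range information always suffice for approximate Nash equilibrium. The result has two limitations. First, our bound on $R$ is of tower type in the accuracy, and we do not know the true dependence. Second, the ensemble uses the position of each agent in a known host graph of bounded degree. Whether a single position-free policy suffices on Erdős–Rényi graphs of bounded mean degree remains open.

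## A Appendix

### A.1 Theoretical details

For a matrix, $|\cdot|$ is the Frobenius norm and $|\cdot|_*$ is the sum of the singular values. For a random vector or matrix, $\|X\|=(\mathbb E|X|^2)^{1/2}$. We write $\mathcal W_2$ for the quadratic Wasserstein distance and $\gamma_s=\mathcal N(0,sI)$. For $m\ge n$, let $\Theta:\mathbb R^m\to\mathbb R^n$ be the projection onto the first $n$ coordinates. Fix $\tau\in(0,1/400]$.

**Definition A.1.** Let $a:\mathbb R^m\to\mathbb R^n$ be linear and let $g\ge0$. A law $\rho$ on $\mathbb R^m$ with finite second moment is *$(a,g)$-balanced* if, for all $\varphi\in C_b^2(\mathbb R^m;\mathbb R^n)$,
$$\int\Big(|\Theta+\nabla\varphi|_*-n+a\cdot\varphi+\frac{|\varphi|^2}{2\tau}\Big)\,d\rho\ \ge\ -gn. \tag{1}$$

Informally, (1) says that under the Langevin diffusion of $\rho$, the first $n$ coordinates move freely with drift $a$, up to an error $g$.

Put
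$$\ell=1+\Big\lceil\frac{1-\tau}{2\tau^2}\Big\rceil\le\tau^{-2},\qquad \beta=\frac{1-\tau}\tau .$$
For $j\ge1$ let $q_{j0}=(1-\tau)^{j-1}$, and let $q_{ji}=\tau(1-\tau)^{j-1-i}$ for $1\le i<j$. Thus $q_{j\cdot}$ is the law of the largest marked index below $j$, when $0$ is marked and each positive index is marked independently with probability $\tau$.

Given random vectors $u,\theta_0,\dots,\theta_\ell$ in $\mathbb R^n$, define
$$y_{-1}=u,\qquad y_j=(\theta_j,\;y_{j-1}/\ell)\in\mathbb R^{(j+2)n},$$
$$a_j(y_j)=\beta\sum_{i<j}q_{ji}(\theta_j-\theta_i),\qquad v_j=\sum_{i<j}q_{ji}\,\mathbb E|\theta_j-\theta_i|^2,$$
with $a_0=0$ and $v_0=0$. The vectors $a_j(y_j)$ and $y_i$ for $i<j$ are linear functions of $y_j$.

**Lemma A.1.** *Let $\Phi$ be as in Theorem 1 and of class $C^1$. There are square-integrable $u,\theta_0,\dots,\theta_\ell$ and numbers $g_0,\dots,g_{\ell-1}\ge0$ such that:*

*(a) $\theta_0=\Phi(u)$ and $|\theta_\ell|\le\tau\sqrt n$ almost surely;*

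*(b) for each $j<\ell$, the law $\rho_j$ of $y_j$ is $(a_j,g_j)$-balanced;*

*(c) with $\Gamma=C\log(2L/\tau)$ for an absolute constant $C$,*
$$\sum_{j<\ell}g_j+\frac1{2\tau n}\Big(v_\ell+\tau\sum_{j<\ell}v_j\Big)\le\Gamma. \tag{2}$$

**Lemma A.2.** *For $M\ge1$ and $\delta\in(0,1)$ there is $\lambda=\lambda(M,\tau,\delta)>0$ with the following property. Let $n\le m\le Mn$. Let $\rho$ be an $(a,g)$-balanced law on $\mathbb R^m$, where $a$ has operator norm at most $M$ and $\int|y|^2d\rho\le Mn$. Then there are $s>0$ with $sm\le\delta^2n$ and a $\lambda^{-1}$-Lipschitz map $b:\mathbb R^m\to\mathbb R^m$ such that the solution of*
$$dy(t)=b(y(t))\,dt+\sqrt2\,dB_t,\qquad y(0)\sim\rho*\gamma_s,$$
*satisfies:*

*(i) $\mathcal W_2(\mathrm{Law}(y(t)),\rho)\le\delta(1+\sqrt t)\sqrt n$ for all $t\ge0$;*

*(ii) for $t\le1$, the process $\Xi_t=\int_0^t(\Theta b-a)(y(r))\,dr$ satisfies*
$$\mathbb E|\Xi_t|^2\le\big(4t(1+4t/\tau)\,g+\delta\big)\,n .$$

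We use three standard facts about laws on $\mathbb R^m$ with finite second moment. Write $\mathsf H(\nu)=-\int\nu\log\nu$ and $\mathcal I(\nu)=\int|\nabla\log\nu|^2d\nu$.

- **De Bruijn's identity** (Stam, 1959). The function $h\mapsto\mathcal I(\nu*\gamma_h)$ is non-increasing and at most $m/h$, and $\frac{d}{dh}\mathsf H(\nu*\gamma_h)=\frac12\mathcal I(\nu*\gamma_h)$.
- **The HWI inequality** (Otto & Villani, 2000). We have $|\mathsf H(\nu_1)-\mathsf H(\nu_2)|\le\mathcal W_2(\nu_1,\nu_2)\max_i\mathcal I(\nu_i)^{1/2}$.
- **Energy dissipation** (Ambrosio et al., 2008, Section 11.2). Let $\nabla U$ be Lipschitz, and let $\nu_t$ be the law of a solution of $dy=\nabla U\,dt+\sqrt2\,dB$ with $\mathsf H(\nu_0)$ finite. Put $\mathcal F(\nu)=-\mathsf H(\nu)-\int U\,d\nu$ and $e_t^2=\int|\nabla\log\nu_t-\nabla U|^2d\nu_t$. Then
$$\mathcal F(\nu_t)+\int_0^te_r^2\,dr\le\mathcal F(\nu_0),\qquad \mathcal W_2(\nu_t,\nu_0)\le\int_0^te_r\,dr. \tag{3}$$

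The increment $\mathsf H(\nu*\gamma_{2h})-\mathsf H(\nu*\gamma_h)$ lies between $\frac h2\mathcal I(\nu*\gamma_{2h})$ and $\frac h2\mathcal I(\nu*\gamma_h)$. By HWI, the increments for $\nu_1$ and $\nu_2$ differ by at most $2\sqrt{m/h}\,\mathcal W_2(\nu_1,\nu_2)$. Hence
$$\mathcal I(\nu_1*\gamma_{2h})\le\mathcal I(\nu_2*\gamma_h)+4\sqrt m\,h^{-3/2}\,\mathcal W_2(\nu_1,\nu_2). \tag{4}$$

### A.2 Proofs

#### A.2.1 Proof of Lemma A.1

Fix $k\ge1$. Let $\mathcal C_j$ be the set of $C^1$ maps $\varphi:\mathbb R^{(j+2)n}\to\mathbb R^n$ for which $|\varphi|$, $|\nabla\varphi|$ and the Lipschitz constant of $\nabla\varphi$ are at most $k$. This set is convex, and it is compact in the topology of local $C^1$ convergence. A tuple $\boldsymbol\varphi\in\prod_{j<\ell}\mathcal C_j$ defines $C^1$ functions of $u$ by
$$\theta_0=\Phi(u),\qquad\theta_{j+1}=\theta_j+\varphi_j(y_j).$$

**Points with a large Jacobian.** Let
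$$\mathcal B(\boldsymbol\varphi)=\Big\{u:\ |\theta_\ell(u)|\le\tau\sqrt n,\ \ |\det\nabla\theta_\ell(u)|\ge\tfrac12\tau^n(1+|u|^2/n)^{-n}\Big\}.$$
Since $|\theta_\ell(u)-u|\le L\sqrt n+\ell k$, this set is compact and lies in a closed ball $\mathcal K$ that does not depend on $\boldsymbol\varphi$.

We claim that it is nonempty. By Brouwer's theorem, $\theta_\ell$ is onto. Let $c_n$ be the volume of the ball of radius $\sqrt n$. The area formula gives
$$\int_{|\theta_\ell|\le\tau\sqrt n}|\det\nabla\theta_\ell|\,du\ge\tau^nc_n .$$
On the other hand,
$$\int(1+|u|^2/n)^{-n}du=c_n\,n\int_0^\infty r^{n-1}(1+r^2)^{-n}dr<2c_n .$$
So the determinant condition cannot fail on all of $\{|\theta_\ell|\le\tau\sqrt n\}$.

**The fixed point.** For $\nu\in\mathcal P(\mathcal K)$ and $u\sim\nu$, put
$$\mathcal E_j(\varphi)=\mathbb E\Big[|\Theta+\nabla\varphi(y_j)|_*+\frac1{2\tau}\sum_{i\le j}q_{j+1,i}\,|\theta_j+\varphi(y_j)-\theta_i|^2\Big].$$
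This is convex in $\varphi$ and jointly continuous in $(\varphi,\boldsymbol\varphi,\nu)$.

Map $(\boldsymbol\varphi,\nu)$ to the set of all $(\boldsymbol\varphi',\nu')$ such that each $\varphi_j'$ minimizes $\mathcal E_j$ on $\mathcal C_j$ and $\nu'$ is supported on $\mathcal B(\boldsymbol\varphi)$. The values are nonempty and convex. The graph is closed, because the functions defining $\mathcal B(\boldsymbol\varphi)$ depend continuously on $\boldsymbol\varphi$, uniformly on $\mathcal K$. The Kakutani–Fan–Glicksberg theorem gives a fixed point $(\boldsymbol\varphi,\nu)$.

Define $g_j\ge0$ by $g_jn=\mathcal E_j(0)-\mathcal E_j(\varphi_j)$. Since $q_{j+1,i}=(1-\tau)q_{ji}$ for $i<j$, the difference $\mathcal E_j(\varphi)-\mathcal E_j(0)$ is the left side of (1) with $a=a_j$. So (1) holds with $g=g_j$ for all $\varphi\in\mathcal C_j$. Moreover,
$$\mathbb E|\Theta+\nabla\varphi_j(y_j)|_*-n=-g_jn-\frac{v_{j+1}-(1-\tau)v_j}{2\tau}. \tag{5}$$

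**The volume bound.** Let $\mathrm{vol}_j(u)=\frac12\log\det(\nabla y_j^{\top}\nabla y_j)$, with derivatives taken in $u$. Write $\nabla y_j=OS$, where $O$ has orthonormal columns and $S$ is invertible. Let $\sigma_1,\dots,\sigma_n$ be the singular values of $(\Theta+\nabla\varphi_j)O$. Then
$$\mathrm{vol}_{j+1}-\mathrm{vol}_j=\frac12\sum_i\log(\sigma_i^2+\ell^{-2})\le\sum_i(\sigma_i+\ell^{-1}-1)\le|\Theta+\nabla\varphi_j|_*-n+\frac n\ell .$$
Also $\mathrm{vol}_0\le n\log(2L)$ and $\mathrm{vol}_\ell\ge\log|\det\nabla\theta_\ell|$.

Let $\Gamma'$ be the left side of (2). Sum over $j$, and use (5), the support of $\nu$ and Jensen's inequality. This gives
$$\Gamma'\le1+\log(4L/\tau)+\log(1+\mathbb E|u|^2/n).$$
By the definition of $\Gamma'$, we have $v_j\le2\Gamma'n$ for all $j\le\ell$. Since $q_{j,j-1}\ge\tau$, it follows that $\|\theta_j-\theta_{j-1}\|\le\sqrt{2\Gamma'n/\tau}$. Therefore
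$$\|u\|\le\big(L+\tau+\ell\sqrt{2\Gamma'/\tau}\big)\sqrt n,\qquad 1+\mathbb E|u|^2/n\le9L^2\tau^{-5}(1+\Gamma').$$
As $\log(1+\Gamma')\le1+\Gamma'/2$, we obtain $\Gamma'\le C\log(2L/\tau)$.

**Removing the bound $k$.** The second moments of $(u,\theta_0,\dots,\theta_\ell)$ are bounded uniformly in $k$. Let $k\to\infty$ along a subsequence on which their joint law and the $g_j$ converge. Property (a) is a closed condition, and (2) survives by Fatou's lemma. A fixed $\varphi\in C_b^2$ lies in $\mathcal C_j$ for large $k$. For this $\varphi$, the integrand in (1) is continuous with linear growth, so (1) passes to the limit. ∎

#### A.2.2 Proof of Lemma A.2

We choose positive parameters $\kappa,s_0,h,w,\lambda$ in this order. Each is sufficiently small in terms of $M,\tau,\delta$ and its predecessors. None depends on $n$, $\rho$ or $g$.

**Step 1: the drift.** We have $\mathcal I(\rho*\gamma_{s_0})\le m/s_0$. By the pigeonhole principle there is $s\in[s_0,2s_0]$ such that $\mu=\rho*\gamma_s$ satisfies
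$$\mathcal I(\mu)-\mathcal I(\mu*\gamma_{4h})\le\kappa^2n. \tag{6}$$

The function $U_0=\log\mu$ is smooth and satisfies $\nabla^2U_0\succeq-I/s$. For $\lambda\le s/2$ define
$$U(y)=\min_z\Big\{U_0(z)+\frac{|y-z|^2}{2\lambda}\Big\},\qquad b=\nabla U .$$
The minimizer $z$ is determined by the smooth diffeomorphism $y=z+\lambda\nabla U_0(z)$, and $b(y)=\nabla U_0(z)$. Hence $b$ is smooth. Its derivative $\nabla^2U_0(I+\lambda\nabla^2U_0)^{-1}$ has operator norm at most $1/\lambda$.

Apply the inequality $U_0(x')\ge U_0(x)+\nabla U_0(x)\cdot(x'-x)-|x'-x|^2/(2s)$, first at $x=z$ and then at $x=y$. This gives
$$\frac\lambda2\Big(1-\frac\lambda s\Big)|b|^2\ \le\ U_0-U\ \le\ \frac\lambda2\Big(1-\frac\lambda s\Big)^{-1}|\nabla U_0|^2. \tag{7}$$

Let $\nu_t$ be the law of $y(t)$, so that $\nu_0=\mu$. We have $\mathcal F(\nu)=\mathrm{KL}(\nu\,\|\,\mu)+\int(U_0-U)\,d\nu$. So (3) and (7) give
$$\int|b|^2d\nu_t\le\frac{\mathcal I(\mu)}{(1-\lambda/s)^2},\qquad\int_0^\infty e_t^2\,dt\le\frac{\lambda m}{s_0},\qquad\mathcal W_2(\nu_t,\mu)\le\sqrt{\frac{t\lambda m}{s_0}}. \tag{8}$$
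Since $\mathcal W_2(\mu,\rho)\le\sqrt{sm}$, this proves (i) for small $s_0$ and $\lambda$.

Call $t\in(0,1]$ *good* if $e_t\le w\sqrt n$. The other times in $(0,1]$ have measure at most $\lambda M/(s_0w^2)$. For good $t$, (8) and the triangle inequality in $L^2(\nu_t)$ give
$$\mathcal W_2(\nu_t,\mu)\le w\sqrt n,\qquad\mathcal I(\nu_t)\le\mathcal I(\mu)+\kappa^2n. \tag{9}$$

**Step 2: two score estimates.** Fix a good $t$ and write $\nu=\nu_t$. Let $Y\sim\rho$ and $X=Y+\sqrt s\,\zeta$, with $\zeta$ an independent standard Gaussian. Let $y\sim\nu$ be optimally coupled with $X$, and conditionally independent of $Y$ given $X$. Let $y'=y+\sqrt{2h}\,\zeta'$ with a fresh standard Gaussian $\zeta'$. Its law is $\nu'=\nu*\gamma_{2h}$.

By (4) with $2h$ in place of $h$, we have $\mathcal I(\mu*\gamma_{4h})\le\mathcal I(\nu')+\kappa^2n$. Also $\nabla\log\nu'(y')=\mathbb E[\nabla\log\nu(y)\mid y']$. With (6) and (9), it follows that
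$$\|\nabla\log\nu(y)-\nabla\log\nu'(y')\|^2=\mathcal I(\nu)-\mathcal I(\nu')\le3\kappa^2n. \tag{10}$$

Let $\sigma$ be the gradient at $y'$ of the logarithm of the conditional density of $y'$ given $Y$. Apply (4) to the conditional laws of $y$ and $X$ given $Y$, and average over $Y$. This gives $\mathbb E|\sigma|^2\le m/s+\kappa^2n$.

Integration by parts gives $\mathbb E[\sigma\cdot(y'-Y)]=-m$. Moreover, $\|X-Y\|^2=sm$ and $\|y'-X\|\le w\sqrt n+\sqrt{2hm}$. Hence, for small $h$ and $w$,
$$\Big\|\sigma+\frac{y'-Y}s\Big\|^2=\mathbb E|\sigma|^2-\frac{2m}s+\frac{\mathbb E|y'-Y|^2}{s^2}\le2\kappa^2n,$$
and $\|y'-X\|/s\le\kappa\sqrt n$. Therefore
$$\|\sigma+\zeta/\sqrt s\|\le3\kappa\sqrt n. \tag{11}$$

**Step 3: transferring (1) from $\rho$ to $\nu$.** Let $\varphi\in C_c^\infty(\mathbb R^m;\mathbb R^n)$, and write $\|\varphi\|$ and $\|\nabla\varphi\|$ for its norms in $L^2(\nu)$. Put
$$\varphi_1(y')=\mathbb E[\varphi(y)\mid y'],\qquad\varphi_2(Y)=\mathbb E[\varphi_1(y')\mid Y].$$
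The function $\varphi_2$ is the convolution of $\gamma_s$ with the bounded function $x\mapsto\mathbb E[\varphi_1(y')\mid X=x]$. So $\varphi_2\in C_b^2$.

Differentiating $\varphi_1\nu'=(\varphi\nu)*\gamma_{2h}$ gives
$$\nabla\varphi_1(y')=\mathbb E\big[\nabla\varphi(y)+\varphi(y)\otimes(\nabla\log\nu(y)-\nabla\log\nu'(y'))\mid y'\big].$$
Differentiating the Gaussian kernel, and using $\mathbb E[\nabla\varphi_1(y')+\varphi_1(y')\otimes\sigma\mid Y]=0$, gives
$$\nabla\varphi_2(Y)=\mathbb E\big[\varphi_1(y')\otimes\zeta/\sqrt s\mid Y\big]=\mathbb E\big[\nabla\varphi_1(y')+\varphi_1(y')\otimes(\sigma+\zeta/\sqrt s)\mid Y\big].$$

Let $A=\mathbb E[\mathbb E[\nabla\varphi(y)\mid y']\mid Y]$. Since $|x\otimes x'|_*=|x||x'|$, the estimates (10) and (11) imply
$$\mathbb E|\nabla\varphi_2(Y)-A|_*\le5\kappa\sqrt n\,\|\varphi\|.$$
The matrix $\Theta+A$ has $n$ singular values, so
$$|\Theta+A|_*\le\tfrac12\big(n+|\Theta+A|^2\big)=n+\langle\Theta,A\rangle+\tfrac12|A|^2 .$$

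We bound the remaining terms of (1) as follows.

- Jensen's inequality gives $\|A\|\le\|\nabla\varphi\|$ and $\|\varphi_2(Y)\|\le\|\varphi\|$.
- Integration by parts gives $\mathbb E\langle\Theta,A\rangle=-\int\varphi\cdot\Theta\nabla\log\nu\,d\nu\le-\int\varphi\cdot\Theta b\,d\nu+\kappa\sqrt n\|\varphi\|$.
- We have $\mathbb E[a(Y)\cdot\varphi_2(Y)]=\mathbb E[a(Y)\cdot\varphi_1(y')]$ and $\mathbb E[a(y')\cdot\varphi_1(y')]=\mathbb E[a(y')\cdot\varphi(y)]$. So the first expectation differs from $\int a\cdot\varphi\,d\nu$ by at most $M(\|Y-y'\|+\|y'-y\|)\|\varphi\|\le\kappa\sqrt n\|\varphi\|$.

Apply (1) to $\varphi_2$, and use $7\kappa\sqrt n\|\varphi\|\le\|\varphi\|^2/(2\tau)+\kappa^2n$. With $D=\Theta b-a$ and $g'=g+\kappa^2$, we obtain
$$\int\varphi\cdot D\,d\nu_t\le g'n+\frac12\|\nabla\varphi\|^2+\frac1\tau\|\varphi\|^2\qquad\text{for good }t. \tag{12}$$
By cutting off, (12) extends to all smooth $\varphi$ for which the right side is finite.

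**Step 4: the integrated error.** Let $V(t)=\mathbb E|\Xi_t|^2$ and $\psi_t(x)=\mathbb E[\Xi_t\mid y(t)=x]$. Norms of $\psi_t$ are taken in $L^2(\nu_t)$. Then $\|\psi_t\|^2\le V(t)$ and
$$V(t)=2\int_0^t\!\!\int\psi_r\cdot D\,d\nu_r\,dr. \tag{13}$$

Let $\mathcal L$ be the generator of the diffusion. By Itô's formula, in the sense of distributions,
$$\partial_t\nu=\mathcal L^*\nu,\qquad\partial_t(\psi\nu)=\mathcal L^*(\psi\nu)+D\nu .$$
The coefficients are smooth. So for $t>0$ the functions $\nu$ and $\psi$ are smooth, and $\nu>0$. A direct computation gives
$$\partial_t(|\psi|^2\nu)=\mathcal L^*(|\psi|^2\nu)-2|\nabla\psi|^2\nu+2(\psi\cdot D)\nu .$$

Integrate against smooth cutoffs $\chi(\cdot/k)$ increasing to $1$. Since $b$ has linear growth, $\mathcal L[\chi(\cdot/k)]$ is bounded uniformly in $k$ and tends to $0$ pointwise. In the limit we obtain $\|\psi_t\|^2+2\int_0^t\|\nabla\psi_r\|^2dr=V(t)$. In particular,
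$$\int_0^t\|\nabla\psi_r\|^2\,dr\le\tfrac12V(t). \tag{14}$$

Fix $t\le1$, and put $V^*=\sup_{r\le t}V(r)$ and $c=(1+4t/\tau)^{-1}$. By (8) and (i), for $r\le1$ both $\|D(y(r))\|$ and $\|\psi_r\|$ are at most $C(M,s_0)\sqrt n$. So for small $\lambda$, the times that are not good contribute at most $\kappa^2n$ to (13). At good times apply (12) to $c\psi_r$. With (14), this gives
$$V^*\le\frac{2tg'n}c+c\Big(\frac12+\frac{2t}\tau\Big)V^*+\kappa^2n=\frac{2tg'n}c+\frac{V^*}2+\kappa^2n .$$
Thus $V^*\le4t(1+4t/\tau)g'n+2\kappa^2n$, which is (ii) for small $\kappa$. ∎

#### A.2.3 Proof of Theorem 1

Mollification preserves the hypotheses and changes $\Phi$ by an arbitrarily small uniform amount. So we may assume that $\Phi$ is $C^1$. In this proof, $C$ denotes absolute constants.

Take the random vectors of Lemma A.1. By (a) and (2), there is $M=M(L,\tau)$ that bounds $\ell+2$ and all $\mathbb E|y_j|^2/n$. We take $M$ large enough that it also bounds the operator norms of $a_j$ and of the maps sending $y_j$ to $y_i$, $\theta_i$ and $\theta_i-\theta_j$, for $i<j$.

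For $1\le j<\ell$, apply Lemma A.2 to $\rho_j$ with a tolerance $\delta_j$, obtaining $s_j$, $b_j$ and $\lambda_j$. We choose the tolerances in the order $\delta_1,\delta_2,\dots$, each small in terms of $L$, $\tau$ and the earlier $\lambda_i$.

**The schedule.** Mark $0$, and mark each $j\in\{1,\dots,\ell-1\}$ independently with probability $\tau$. Give each positive index an independent exponential duration $S_j$ of rate $\beta$. Let $S$ be the sum of the durations of the marked positive indices. Then
$$\tfrac12\le\mathbb ES\le\tfrac12+2\tau^2,\qquad\operatorname{Var}S\le8\tau .$$
So the event $\mathcal G=\{|S-\frac12|\le5\sqrt\tau\}$ has probability at least $1/2$. On $\mathcal G$ we have $\frac14\le S\le1$.

**Two processes.** The *actual process* starts from a sample of $y_\ell$ and visits the marked indices in decreasing order. On arrival at $j$, it applies the linear map that extracts $y_j$ from its state. If $j\ge1$, it then adds independent $\gamma_{s_j}$ noise and runs the diffusion with drift $b_j$ for time $S_j$. At $j=0$ it stops and outputs the $u$-coordinate, which we call $u^{\mathrm{out}}$.

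The *ideal process* uses the same noises and has one extra operation. At the end of each diffusion, it moves its state to one of law $\rho_j$ by an optimal coupling. Given the schedule, it therefore arrives at each marked $j$ with law exactly $\rho_j$, so Lemma A.2 applies. In particular, its final $\theta_0$-coordinate equals $\Phi(\hat u)$, where $\hat u$ is its output.

**The ideal process follows a Brownian motion.** Let $\bar B$ be the concatenation of the processes $\Theta B$ over the stages. Given the schedule, it is a Brownian motion on $[0,S]$.

For a marked $j\ge1$, let $y(\cdot)$ be the diffusion of stage $j$ and let $i(j)$ be the next marked index. Put
$$M_j=\int_0^{S_j}a_j(y(r))\,dr+(\theta_{i(j)}-\theta_j)(y(S_j)).$$
The path, the duration $S_j$ and the index $i(j)\sim q_{j\cdot}$ are independent given the past. Also $\mathbb E\int_0^{S_j}f(r)\,dr=\beta^{-1}\mathbb Ef(S_j)$ for deterministic $f$. By the definition of $a_j$, the $M_j$ are therefore martingale differences along the successive stages.

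By Lemma A.2(i),
$$\|a_j(y(r))\|\le\beta\sqrt{v_j}+M\delta_j(1+\sqrt r)\sqrt n,$$
$$\sum_iq_{ji}\|(\theta_i-\theta_j)(y(r))\|^2\le2v_j+2M^2\delta_j^2(1+\sqrt r)^2n .$$
For small tolerances, (2) now gives
$$\mathbb E\Big|\sum_{j\ge1\text{ marked}}M_j\Big|^2\le C\tau\sum_{1\le j<\ell}(v_j+M^2\delta_j^2n)\le C\tau\Gamma n .$$

Following the leading block of the state through all stages, we find
$$\Phi(\hat u)-\sqrt2\,\bar B_S=\theta_\ell+(\theta_{i(\ell)}-\theta_\ell)+\sum_{j\ge1\text{ marked}}\big(M_j+\Xi^j_{S_j}+\eta_j\big).$$
Here the first two terms refer to the initial sample, and $i(\ell)$ is the largest marked index. The term $\eta_j$ comes from the added noise and the coupling in stage $j$. The terms other than $M_j$ are bounded as follows.

- We have $|\theta_\ell|\le\tau\sqrt n$ and $\mathbb E|\theta_{i(\ell)}-\theta_\ell|^2=v_\ell\le2\tau\Gamma n$.
- Given a schedule in $\mathcal G$, we have $\|\eta_j\|\le3M\delta_j\sqrt n$.
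- By Lemma A.2(ii), the Cauchy–Schwarz inequality and $\ell\le\tau^{-2}$,
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{j\ge1\text{ marked}}|\Xi^j_{S_j}|\Big]\le\tau\sum_{1\le j<\ell}\sqrt{(C\tau g_j+\delta_j)n}\le C\sqrt{\tau\Gamma n}.$$

Since $\mathbb P(\mathcal G)\ge1/2$, we can fix a schedule in $\mathcal G$ for which
$$\mathbb E|\Phi(\hat u)-\sqrt2\,\bar B_S|\le C\sqrt{\tau\Gamma n}. \tag{15}$$

**The actual process is close to the ideal one.** By Gronwall's inequality, the diffusion of stage $i$ is $e^{1/\lambda_i}$-Lipschitz in its initial state. The coupling at stage $j$ is followed only by stages $i<j$. Hence
$$\|u^{\mathrm{out}}-\hat u\|\le\sum_{1\le j<\ell}2\delta_j\sqrt n\;M^{j+1}\exp\Big(\sum_{1\le i<j}\lambda_i^{-1}\Big).$$
Our order of choice makes this at most $\tau\sqrt n/L$. So (15) also holds with $u^{\mathrm{out}}$ in place of $\hat u$.

**The map $\Psi$.** Let $Z=\bar B_S/\sqrt S$ and write $\bar B_t=tZ/\sqrt S+B_t^\circ$. The vector $Z$ is standard Gaussian. It is independent of the bridge $B^\circ$ and of all other randomness of the actual process. Since $|\sqrt2\,\bar B_S-Z|\le10\sqrt\tau\,|Z|$, we get
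$$\mathbb E|\Phi(u^{\mathrm{out}})-Z|\le C\sqrt{\tau\log(2L/\tau)}\,\sqrt n .$$

Fix the other randomness at a value for which this bound holds conditionally, and let $\Psi(Z)=u^{\mathrm{out}}$. Replacing $Z$ by $\tilde Z$ adds the constant drift $\sqrt{2/S}\,(\tilde Z-Z)$ to the leading block in every stage. By Gronwall's inequality, $\Psi$ is Lipschitz with a constant depending only on $M$, $\ell$ and the $\lambda_j$, and hence only on $L$ and $\tau$. It remains to choose $\tau$ small in terms of $L$ and $\varepsilon$. ∎

#### A.2.4 Proof of Theorem 2

For $\delta\in(0,1)$ define, on $\mathbb R^{2n}$,
$$\Phi(z,v)=\big(z,\ v-\delta^{-1}F(z,\delta v)\big).$$
This map satisfies the hypotheses of Theorem 1 with constant $1+L/\delta$. Let $(z,v)=\Psi(Z,Z')$ be the resulting approximate inverse at accuracy $\delta$, where $Z'$ is an independent copy of $Z$. Put $x=\delta v$. Then
$$|x-F(Z,x)|\le\delta\,|v-\delta^{-1}F(z,x)|+L|z-Z|.$$
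The expectation of the right side is at most $\delta(\sqrt n+\delta\sqrt{2n})+L\delta\sqrt{2n}\le4L\delta\sqrt n$. Take $\delta\le\varepsilon/(4L)$, and fix $Z'$ at a value for which the bound holds conditionally. ∎

#### A.2.5 Proof of Theorem 3

Let $d=(\Delta+1)^T$, so that $|B_T(i)|\le d$, and let $\varepsilon_0=\varepsilon p/8$.

**Step 1: finitely many types.** The field $\mathbb G^i_t$ takes finitely many values, so types range over a fixed compact set. Round them to a finite set, changing laws by at most $\delta$ in total variation and rewards by at most $\delta$. At most $Td$ random state draws affect $J_i$, so by coupling it changes by at most $(Td+1)\delta$. Choose $\delta$ so that every exploitability changes by at most $\varepsilon_0$.

Let $o_j$ consist of the rounded type of $j$ and the indicators of the host edges $\{j,k\}$ with $k>j$. The $o_j$ are independent. Each takes at most $n_o$ values, where $n_o$ does not depend on $N$, $H$ or the laws.

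**Step 2: Gaussian encoding.** Write $o_j=\phi_j(Z_j)$, where the $Z_j$ are independent standard Gaussians and $\phi_j$ is a step function with fewer than $n_o$ jumps. Let $\chi_j(z)$ be the law of $\phi_j(z+\delta'V)$, with $V$ uniform on $[-1,1]$ and $\delta'=\varepsilon_0/(dn_o)$. The map $\chi_j$ is $1/(2\delta')$-Lipschitz in total variation. Also, $\chi_j(Z_j)$ is the point mass at $o_j$ with probability at least $1-n_o\delta'$.

Let $Q_i(\pi,z)\in[0,1]^K$ list the payoffs to agent $i$ of its deterministic policies against $\pi^{-i}$, when the data $o_j$ are drawn independently from $\chi_j(z_j)$. Put
$$\widetilde{\mathrm{ex}}_i(\pi,z)=\max_\alpha Q_i(\pi,z)_\alpha-\pi^i\cdot Q_i(\pi,z).$$
With probability at least $1-\varepsilon_0$, the function $\widetilde{\mathrm{ex}}_i(\cdot,Z)$ is exactly the exploitability of $i$ in the rounded instance.

Each $Q_i$ depends only on the coordinates in $B_T(i)$ and is Lipschitz in each of them. Each coordinate affects at most $d$ agents. So $Q=(Q_i)_i$ is Lipschitz in the Euclidean norm, with a constant depending only on $d$, $K$ and $\delta'$.

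**Step 3: a stable equilibrium.** Let $\mathrm{pr}$ be the Euclidean projection of $\mathbb R^{KN}$ onto $\mathcal P(\mathcal A)^N$, and let
$$F(z,x)=\mathrm{pr}\big(\mathrm{pr}\,x+Q(\mathrm{pr}\,x,z)\big).$$
Apply Theorem 2 with $n=KN$. We pad $z$ with dummy coordinates, and then fix these at values that preserve the bound. Let $f(z)=\mathrm{pr}\,x(z)$. Since $\mathrm{pr}$ is non-expansive, $f$ is $\Lambda$-Lipschitz and $|f-F(z,f)|\le|x-F(z,x)|$.

Let $\pi\in\mathcal P(\mathcal A)^N$ and $\pi_+=F(z,\pi)$. For every mixed policy $\sigma$, the projection inequality gives
$$Q_i\cdot(\sigma-\pi^i_+)\le(\pi_+^i-\pi^i)\cdot(\sigma-\pi^i_+).$$
Hence $\widetilde{\mathrm{ex}}_i(\pi,z)\le(\sqrt2+\sqrt K)\,|\pi^i_+-\pi^i|$. Taking accuracy $\varepsilon_0/(3K)$ in Theorem 2 therefore gives
$$\frac1N\sum_i\mathbb E\,\widetilde{\mathrm{ex}}_i(f(Z),Z)\le\varepsilon_0. \tag{16}$$

**Step 4: localization.** Let $Z'$ be an independent copy of $Z$. Let $\mathrm{Inf}_{jk}$ be the mean squared change in $f_k(Z)$ when $Z_j$ is replaced by $Z_j'$. The Lipschitz property gives $\sum_{j,k}\mathrm{Inf}_{jk}\le2\Lambda^2N$.

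Fix an integer $m\ge1$. For each $k$, the shells $A_\varrho(k)=B_{\varrho+T}(k)\setminus B_{\varrho-T}(k)$ with $\varrho\in\{2T,4T,\dots,2mT\}$ are disjoint. So for one such $\varrho$,
$$\sum_kc_k^2\le\frac{2\Lambda^2N}m,\qquad\text{where }c_k^2=\sum_{j\in A_\varrho(k)}\mathrm{Inf}_{jk}.$$

Let $Z^i$ agree with $Z$ on $B_\varrho(i)$ and with $Z'$ elsewhere, and define
$$\pi^i=f_i(Z^i).$$
If $k\in B_T(i)$, then $Z^k$ and $Z^i$ are standard Gaussian vectors that differ by independent resampling on a subset of $A_\varrho(k)$. The Efron–Stein inequality gives $\|\pi^k-f_k(Z^i)\|\le c_k$. Also $Z^i=Z$ on $B_T(i)$. Hence
$$\widetilde{\mathrm{ex}}_i(\pi,Z)\le\widetilde{\mathrm{ex}}_i(f(Z^i),Z^i)+\sqrt K\sum_{k\in B_T(i)}|\pi^k-f_k(Z^i)| .$$

Take expectations and average over $i$. By (16), the result is at most $\varepsilon_0+d\Lambda\sqrt{2K/m}$. This is at most $2\varepsilon_0$ for large $m$. Adding the errors of Steps 1 and 2, the expected average exploitability in the true instance is at most $4\varepsilon_0=\varepsilon p/2$.

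Each $Z_j$ can be generated from $o_j$ and an independent uniform variable. Fix these uniform variables and $Z'$ at values that preserve the bound. Then $\pi^i$ is a function of $(o_j)_{j\in B_\varrho(i)}$. So $\boldsymbol\pi$ is an ensemble of radius $R=2mT+1$.

**Step 5: concentration.** Changing the type of one agent $j$ and the edges assigned to $j$ affects only the exploitabilities of agents in $B_{R+T+1}(j)$. Their number is bounded independently of $N$. McDiarmid's inequality gives $\mathrm{Ex}(\boldsymbol\pi;\mathsf I)\le\varepsilon p$ with probability at least $1-e^{-cN}$. On this event, at most $pN$ agents have exploitability above $\varepsilon$. ∎

#### A.2.6 Proof of Theorem 4

The preceding proof gives an ensemble with expected average exploitability at most $\varepsilon/4$ that reads only rounded data. Neither its radius nor the rounding depends on the laws. Round its outputs to a fixed finite subset of $\mathcal P(\mathcal A)$, at a further cost of at most $\varepsilon/4$.

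Take the class of all ensembles of this form. Each agent has boundedly many possible tables, so the class has at most $e^{C_1N}$ members.

For a fixed member, the empirical objective is a function of $kN$ independent variables. As in Step 5, each of them changes it by at most $C_2/(kN)$. By McDiarmid's inequality and a union bound, the empirical objectives of all members are within $\varepsilon/4$ of their means, except with probability at most
$$2\exp\Big(C_1N-\frac{\varepsilon^2kN}{8C_2^2}\Big).$$
The constants $C_1$ and $C_2$ do not depend on $N$, $H$ or the laws. So this probability is at most $e^{-N}$ for a sufficiently large constant $k$. On the complementary event, every empirical minimizer has expected average exploitability at most $\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$. ∎
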